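# Analytic thermodynamics of the Lieb-Liniger gas to all orders across the quasicondensate crossover

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the complete asymptotic equation of state of the repulsive one-dimensional Bose gas for $\gamma\ll\tau\ll1$, where $\gamma$ is the interaction strength and $\tau$ the reduced temperature. This region contains the thermal quasicondensate, the degenerate nearly ideal gas, and the crossover between them. To every order, the pressure follows from the ground-state energy of one quartic oscillator by a polynomial change of variables. The remainder is bounded rigorously and uniformly, starting from the Yang-Yang equation. We give the coefficients through fifth order in closed form. For the thermal quasicondensate, the result corrects a sign in the known free energy and supplies missing terms that can exceed those previously retained.

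## 1 Introduction

The thermodynamics of the Lieb-Liniger gas [1] is fixed by the thermal Bethe ansatz (TBA) equation of Yang and Yang [2,3]. This nonlinear equation becomes singular at weak coupling, where it is usually solved numerically.

Kerr, De Rosi and Kheruntsyan [4] gave analytic approximations in the six regimes identified in Ref. [5]. Their principal new results concern the thermal quasicondensate (regime II) and the nearly ideal gas (regimes III and IV). These formulas have no error estimates, and those for II and III fail near their common boundary. The systematic low-temperature expansion reviewed in Ref. [6] applies at lower temperatures.

The II–III crossover is described at leading order by a classical field, whose transfer operator is a quartic oscillator [7,8]. The closest earlier work is that of Bastianello, Arzamasovs and Gangardt [9]. They generate quantum corrections diagrammatically, as a renormalisation of the classical action, and evaluate the resulting model numerically. Their scheme has no remainder bound. Rigorous classical-field limits such as those of Ref. [10] give the leading order for confined systems.

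In the present work, we prove an expansion to all orders in the thermodynamic limit, uniformly through regime II, regime III and the crossover. All quantum corrections are contained in two power series, which we construct recursively. Along the way we solve the thermal classical TBA equation of Ref. [11] exactly.

Two ingredients come from elsewhere. The Wronskian form of TBA equations with a Lorentzian kernel is known from the Toda chain [12]. The relation between the planar quartic oscillator and an inverted quartic potential is known from Ref. [13].

Section 2 introduces the model, and Sec. 3 reviews the relevant regimes. Section 4 states the equation of state and its consequences. Section 5 proves it by comparison with the exact TBA solution, and Sec. 6 concludes.

## 2 Model

Consider bosons of mass $m$ and density $n$ with pair potential $g\delta(x)$, $g>0$. Define $\gamma=mg/(\hbar^2n)$ and $\tau=2mk_BT/(\hbar^2n^2)$. We measure energies in units of $k_BT$ and lengths in units of $\hbar/\sqrt{2mk_BT}$, so that

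$$n=\tau^{-1/2},\qquad c\equiv g/2=\gamma\tau^{-1/2}.$$

The pressure at chemical potential $\mu$ is [2,3]

$$p(\mu,c)=\frac1{2\pi}\int u\,dk,\qquad e^{u}=1+e^{\mu-k^2+Ku},\qquad Ku(k)=\int\frac{c\,u(k')\,dk'}{\pi[c^2+(k-k')^2]},\tag{1}$$

where $u$ is the bounded solution. The pressure is increasing and convex in $\mu$. The free energy density $f=\sup_\mu(\mu n-p)$ is concave in $c$.

The free energy per particle, in units of $\hbar^2n^2/2m$, is $\mathcal F=\tau^{3/2}f$. The local pair correlation is $g^{(2)}(0)=\partial\mathcal F/\partial\gamma$.

We write

$$Z(\nu)=\sum_{j\ge0}Z_j\frac{\nu^j}{j!},\qquad Z_j=\frac{\zeta(3/2-j)}{2\sqrt\pi}.$$

The ideal Bose gas (IBG) pressure for small $\mu<0$ is then $\mathrm{Li}_{3/2}(e^\mu)/(2\sqrt\pi)=-\sqrt{-\mu}+Z(\mu)$.

## 3 Regimes of the weakly interacting degenerate gas

Regime II is $\gamma\ll\tau\ll\sqrt\gamma$, and regime III is $\sqrt\gamma\ll\tau\ll1$. The formulas of Ref. [4] are

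$$\text{II:}\quad\mathcal F\simeq\gamma-Z_0\tau^{3/2}+\tau\gamma^{1/2}+2Z_1\tau^{1/2}\gamma-2Z_2\tau^{-1/2}\gamma^2,\tag{2}$$

$$\text{III:}\quad\mathcal F\simeq\mathcal F_{\rm IBG}+2\gamma-2\gamma^2/\tau^2.\tag{3}$$

The classical-field pressure $p_{\rm cl}(\nu,c)$ at chemical potential $\nu$ is minus the lowest eigenvalue of

$$\mathcal H=-\partial_x\,x\,\partial_x+cx^2-\nu x,\qquad x\ge0,\tag{4}$$

with eigenfunctions regular at $x=0$. This is the radial planar quartic oscillator, with $x$ the squared radius. By scaling, $c^{-1/3}p_{\rm cl}$ depends only on $\nu c^{-2/3}$. It is analytic and strictly convex in that variable.

We set $\mathcal E=c\,p_{\rm cl}$ and denote the Legendre transform of $p_{\rm cl}$ by $f_{\rm cl}(n)$. The limits of these functions are collected in Appendix C.

## 4 Equilibrium thermodynamics

### 4.1 Uniform equation of state

Assign weights $2,3,4$ to $\nu,c,\mathcal E$. For a monomial $M$ in these parameters, let $|M|$ be its weight. Let $[\,\cdot\,]_N$ keep the monomials with $|M|\le N$. Define

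$$\lambda=|\nu|^{1/2}+c^{1/3}.$$

Since $\mathcal E=O(\lambda^4)$ (Appendix A), we have $M=O(\lambda^{|M|})$.

**Theorem.** *There are real formal power series $\sigma(\nu,c,\mathcal E)$ and $\Pi(\nu,c,\mathcal E)$ with the following property. For each $N\ge2$ there are constants $\lambda_N,C_N>0$ such that, for all real $\nu$ and all $c>0$ with $\lambda\le\lambda_N$,*

$$\mu=\nu+2c[\sigma]_{N-2}+\tfrac13c^2\quad\Longrightarrow\quad\big|p(\mu,c)-p_{\rm cl}(\nu,c)-[\Pi]_N\big|\le C_N\lambda^{N+1}.\tag{5}$$

*The first terms are*

$$[\sigma]_3=2Z_1+\tfrac23Z_2\nu-\tfrac1{12}c,\tag{6}$$

$$[\Pi]_5=Z_0+Z_1\nu+2Z_1^2c+\tfrac12Z_2\nu^2-\tfrac43Z_2\mathcal E+\tfrac43Z_1Z_2\,c\nu.\tag{7}$$

There is no restriction on $\nu c^{-2/3}$. No logarithms, derivatives of $p_{\rm cl}$, or excited oscillator levels enter at any order.

To pass to fixed density, put

$$\lambda_n=1/n+\sqrt{cn}=\sqrt\tau+\sqrt{\gamma/\tau}.$$

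This is small exactly when $\gamma\ll\tau\ll1$, and $c\le\lambda_n^3$. By Eq. (5) and Appendix C, the concave function $\mu n-p$ is smaller at $\nu=\pm C_1\lambda_n^2$ than at $\nu=0$, for a large fixed $C_1$. Its maximum therefore lies in this window.

Maximising Eq. (5) over the window gives $f$ with error $O(\lambda_n^{N+1})$. For $N=5$ and $w=\frac43Z_2c$,

$$\begin{aligned}f={}&\max_{|\nu|\le C_1\lambda_n^2}\Big\{(1+w)(n-Z_1)\nu-(1-w)p_{\rm cl}(\nu,c)-\tfrac12Z_2\nu^2\Big\}\\&+\big(4Z_1c+\tfrac16c^2\big)n-Z_0-2Z_1^2c+O(\lambda_n^6).\end{aligned}\tag{8}$$

Along any path $\gamma\asymp\tau^\xi$ with $\xi>1$, the expansions below may be differentiated term by term in $\gamma$. Indeed, suppose a concave function lies within $\epsilon$ of a function whose second derivative is bounded by $b$. Difference quotients then show that their first derivatives differ by $O(\sqrt{\epsilon b})$. Here $b$ is a fixed power of $\tau$, while raising the order makes $\epsilon$ smaller than any prescribed power.

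### 4.2 Thermal quasicondensate regime (II)

Insert the large-$\nu$ expansion of Appendix C into Eq. (8). Within the stated errors, the maximum equals $(1-w)f_{\rm cl}(n')-\frac12Z_2\nu^2$, where

$$n'=(n-Z_1)\frac{1+w}{1-w},\qquad\nu=f_{\rm cl}'(n').$$

Expanding in $\gamma/\tau$ and $\tau/\sqrt\gamma$ gives

$$\begin{aligned}\mathcal F={}&\gamma-Z_0\tau^{3/2}+\tau\gamma^{1/2}+2Z_1\tau^{1/2}\gamma+2Z_2\tau^{-1/2}\gamma^2\\&-\tfrac18\tau^2-\tfrac12Z_1\tau^{3/2}\gamma^{1/2}-Z_1^2\tau\gamma-Z_2\tau^{1/2}\gamma^{3/2}+\big(\tfrac16-4Z_1Z_2\big)\gamma^2\\&-\tfrac{11}{256}\tau^3\gamma^{-1/2}+O\big(\gamma^3\tau^{-3/2}+\tau^{5/2}+\tau^4\gamma^{-1}\big).\end{aligned}\tag{9}$$

The first line is the Bogoliubov contribution. Its last term has the opposite sign to that in Eq. (2). The discrepancy arises in Appendix B of Ref. [4], where the Bose factor is replaced by its low-energy expansion. Excitations with energy of order $k_BT$ contribute the missing $4Z_2\tau^{-1/2}\gamma^2$.

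The other two lines are absent from Eq. (2). The term $-\tau^2/8$ dominates the last term of Eq. (2) when $\tau\gg\gamma^{4/5}$, and also the preceding term when $\tau\gg\gamma^{2/3}$. Both ranges overlap regime II.

### 4.3 Degenerate regime (III)

Let $\gamma\asymp\tau^\xi$ with $\xi>2$. Appendix C turns Eq. (5) into a double series in $cn^3$ and $1/n$. By Appendix B, its terms of order $c^0$ and $c^1$ are those of $f_{\rm IBG}+2cn^2$, to all orders in $1/n$.

For the higher powers of $c$, we use Eq. (8) through third order in $\lambda_n$:

$$f=f_{\rm cl}(n-Z_1)-Z_0+4Z_1cn-2Z_1^2c+\cdots.\tag{10}$$

With $q=1-Z_1\sqrt\tau\approx1+0.412\sqrt\tau$, this gives

$$\mathcal F=\mathcal F_{\rm IBG}+2\gamma-2q^5\frac{\gamma^2}{\tau^2}+20q^8\frac{\gamma^3}{\tau^4}+O\Big(\frac{\gamma^2}{\sqrt\tau}+\frac{\gamma^4}{\tau^6}\Big).\tag{11}$$

The factor $q^5$ is a large correction to Eq. (3). At $\tau=0.1$ it is about $1.8$.

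### 4.4 Crossover between II and III

For $\gamma\asymp\tau^2$, neither Eq. (2) nor Eq. (3) applies, while Eq. (8) has error $O(\tau^3)$. Let $g_{\rm cl}(cn^3)=n^{-2}\partial_cf_{\rm cl}$ be the classical pair correlation. Differentiating Eq. (10) gives

$$2-g^{(2)}(0)=q^2\big[2-g_{\rm cl}(q^3\gamma/\tau^2)\big]+O(\tau^{3/2}).\tag{12}$$

## 5 Comparison with the exact thermal Bethe ansatz

We prove the Theorem by constructing an approximate solution of Eq. (1) and bounding its distance from the exact one. Constants may depend on $N$, but not on $\nu$ or $c$.

The operator $K$ is the Poisson integral at height $c$. Hence, if $\Omega$ is bounded and analytic in the upper half-plane and continuous up to the real axis,

$$U=2\operatorname{Re}\Omega\quad\Longrightarrow\quad KU(k)=2\operatorname{Re}\Omega(k+ic).$$

### 5.1 Comparison principle

**Lemma 1.** *Let $U$ be bounded and integrable, with*

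$$e^U=1+s+Y,\qquad Y=e^{\mu-k^2+KU+\varrho}.$$

*Suppose that $|\varrho|\le\delta$, that $|s|\le\eta/(1+k^2)$ with $\eta\le\frac12$, and that $Y\le C_0e^{-k^2}$ for $|k|\ge1$. Then, with $C$ depending only on $C_0$,*

$$p(\mu-\delta)-C\eta\le\frac1{2\pi}\int U\,dk\le p(\mu+\delta)+C\eta.$$

*Proof.* The map $T_\mu V=\ln(1+e^{\mu-k^2+KV})$ preserves order. If $V$ is bounded and $V\ge T_\mu V$, then

$$\sup(u_\mu-V)_+\le b\sup(u_\mu-V)_+$$

for some $b<1$. Thus $u_\mu\le V$. The reversed statement follows in the same way.

Since $K$ preserves constants, $U+2\eta$ is a supersolution at $\mu-\delta$, and $U-\eta$ is a subsolution at $\mu+\delta$. Inserting the resulting bounds into Eq. (1) gives

$$u_{\mu-\delta}\le\ln(1+e^{2\eta}Y),\qquad u_{\mu+\delta}\ge\ln(1+e^{-\eta}Y).$$

Both right-hand sides differ from $U$ by at most $C(|s|+\eta\min\{1,Y\})$. Integration proves the claim. ∎

### 5.2 Exact classical solution

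Let $\chi$ be the ground state of Eq. (4), with $\chi(0)=1$. Define

$$B(k)=\int_0^\infty e^{ikx}\chi(x)\,dx,\qquad v=-ic\,B'/B,\qquad z=v+\tfrac12(k^2-\nu).$$

Put $\theta=k^3/6-\nu k/2$ and $\varphi=Be^{i\theta/c}$. Transforming the eigenvalue equation gives

$$c^2\varphi''+Q\varphi=0,\qquad Q=\tfrac14(k^2-\nu)^2-\mathcal E,\qquad c\varphi'=iz\varphi.\tag{13}$$

Equivalently,

$$(k^2-\nu)v=ick-\mathcal E+icv'-v^2.\tag{14}$$

Iteration of Eq. (14) produces a formal series in the parameters,

$$v^\infty=ic/k-\mathcal E/k^2+ic\nu/k^3+\cdots,$$

in which the coefficient of $M$ is a constant times $k^{2-|M|}$.

**Lemma 2.** *The function $B$ has no zeros for $\operatorname{Im}k\ge0$. In this half-plane, $\ln B=\ln(i/k)+ip_{\rm cl}/k+O(k^{-2})$ at fixed parameters. For real $k$,*

$$|B|^{-2}=k^2-\nu+2\operatorname{Re}v.\tag{15}$$

*Uniformly in $\nu$, $c$ and $\operatorname{Im}k\ge0$,*

$$|v|\le C\lambda^2,\qquad|v-[v^\infty]_N|\le C\lambda^{N+1}|k|^{1-N}\quad(|k|\ge\lambda).\tag{16}$$

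The proof is in Appendix A. Equation (15) says that $u_{\rm cl}=\ln|B|^2$ solves the classical TBA equation

$$e^{-u_{\rm cl}}=k^2-\nu+c|\partial_k|u_{\rm cl}.$$

### 5.3 Small quasi-momenta

Take real polynomials $a_1(k)$, even, and $a_2(k)$, odd. Set $\psi=a_1\varphi+a_2c\varphi'$. Propagating Eq. (13) over the step $-ic/2$ gives

$$\psi(k-ic/2)=\alpha\varphi(k)+\beta\,c\varphi'(k).$$

The coefficients $\alpha,\beta$ are entire in $(k,\nu,c,\mathcal E)$, including at $c=0$. This is because $t\mapsto\varphi(k-ict/2)$ solves $\partial_t^2\varphi=Q\varphi/4$.

For real $k$, the opposite step has coefficients $\bar\alpha,\bar\beta$. Therefore

$$|\psi(k-ic/2)|^2-|\psi(k+ic/2)|^2=2D\,|\varphi|^2\operatorname{Re}z,\qquad D=2\operatorname{Im}(\alpha\bar\beta).\tag{17}$$

By Eq. (15), the right-hand side equals $D$.

For real $\sigma$, define

$$\Lambda(k,v)=i\sigma k+\ln(\alpha+i\beta z),\qquad B_{\rm loc}=Be^{\Lambda}=e^{i\sigma k-i\theta/c}\,\psi(k-ic/2).$$

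We have $2\operatorname{Im}\theta(k+ic)/c=k^2-\nu-c^2/3$. Equation (17) thus becomes

$$|B_{\rm loc}(k)|^2-e^{\mu-k^2}|B_{\rm loc}(k+ic)|^2=D(k),\qquad\mu=\nu+2c\sigma+\tfrac13c^2.\tag{18}$$

When $D=1$, this is the local form of Eq. (1).

Now allow $\sigma,a_1,a_2$ to be formal series in the parameters, with $a_1,a_2$ also formal in $k$. Put $z^\infty=v^\infty+(k^2-\nu)/2$ and $\Lambda^\infty=\Lambda(k,v^\infty)$. Then

$$\Lambda^\infty=i\sigma k+\ln(a_1+ia_2z^\infty)\big|_{k-ic/2}+\frac12\int_0^1z^\infty(k-ict/2)\,dt.\tag{19}$$

Each coefficient is a Laurent series in $k$. Real parts are taken coefficientwise for real $k$, and shifts act by Taylor expansion.

After division by $|\varphi|^2$, Eq. (17) uses only the differential equation. It therefore also holds for $z^\infty$, and reads

$$2\operatorname{Re}\Lambda^\infty=\mathcal G[\Lambda^\infty]+\ln D,\tag{20}$$

where

$$\mathcal G[\Phi]=\ln(k^2-\nu+2\operatorname{Re}v^\infty)-\ln(1-e^{-X}),$$

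$$X=k^2-\mu+2\operatorname{Re}\Big\{\int_0^1v^\infty(k+ict)\,dt-\Phi(k+ic)+\Phi(k)\Big\}.$$

The term of weight zero in $\mathcal G$ is $G(k^2)$, where $G(t)=\ln[t/(1-e^{-t})]$.

### 5.4 Matching to thermal quasi-momenta

Call a function or series $h$ *symmetric* if $h(-\bar k)=\overline{h(k)}$. We use the Cauchy transform

$$\mathcal C[h](k)=\frac{i}{2\pi}\int\frac{h(k')\,dk'}{k-k'},\qquad\operatorname{Im}k>0.$$

Suppose $h$ is real, even and real-analytic, and that $h$ and all its derivatives are $O(k^{-2})$. Then $\mathcal C[h]$ is symmetric, continues analytically across the real axis, and has bounded derivatives in the closed upper half-plane. Moreover, $2\operatorname{Re}\mathcal C[h]=h$ on the axis, and $\mathcal C[h]=i\int h/(2\pi k)+O(k^{-2}\ln|k|)$.

**Lemma 3.** *There are formal series $\sigma,a_1,a_2$ and a series $\Phi=\sum_MM\,\Phi_M(k)$ of symmetric functions such that:*

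1. *Each $\Phi_M$ is analytic for $\operatorname{Im}k\ge0$, apart from a possible pole at $0$, and has bounded derivatives for $|k|\ge1$. Coefficientwise, $\Phi=\ln(-ik)+i\Pi/k+O(k^{-2}\ln|k|)$, which defines $\Pi$.*
2. *$2\operatorname{Re}\Phi=\mathcal G[\Phi]$ for real $k\ne0$.*
3. *The Laurent series of $\Phi$ at $0$ is $\Lambda^\infty$, and $D=1$.*

*Proof.* We use induction on the weight. For $M=1$, set

$$\Phi_1=\ln(1-ik)+\mathcal C[G(k^2)-\ln(1+k^2)].$$

At this order, Eq. (19) reads $i\sigma k+k^2/4+\ln A$, with $A=a_1+ia_2k^2/2$. Choose $\sigma=\operatorname{Im}\Phi_1'(0)$ and $A=\exp(\Phi_1-i\sigma k-k^2/4)$. This symmetric series equals $1+O(k^3)$, so it determines $a_1$ and $a_2$ at weight zero.

Now let $M\ne1$, and suppose all lower weights have been treated. Both $\Phi$ and $\sigma$ enter $X$ with a factor $c$, so the coefficient $\mathcal G_M$ is already known.

The new unknowns enter $\Lambda^\infty_M$ only through

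$$i\sigma_Mk+(a_{1,M}+ia_{2,M}k^2/2)/A.\tag{21}$$

This expression has no pole, so the polar part $S_M$ of $\Lambda_M^\infty$ is also known.

Since $\ln D$ has no poles, Eq. (20) and the induction hypothesis show that $\mathcal G_M-2\operatorname{Re}S_M$ is regular at $0$. This function is even. It is $O(k^{-2})$ at infinity, together with its derivatives, because it consists of inverse even powers and terms with Gaussian decay. Define

$$\Phi_M=S_M+\mathcal C[\mathcal G_M-2\operatorname{Re}S_M].$$

This satisfies properties 1 and 2.

Every symmetric power series has a unique representation of the form (21). One chooses $\sigma_M$ to remove the linear term, multiplies by $A$, and separates real and imaginary parts. We can therefore make the regular parts of $\Lambda_M^\infty$ and $\Phi_M$ agree. Finally, Eq. (20) and property 2 give $D=1$. ∎

Appendix B evaluates this recursion and obtains Eqs. (6) and (7).

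### 5.5 Error estimate

Fix a large $N$, and put $\mu=\nu+2c[\sigma]_N+c^2/3$ and $r=\lambda^{1/2}$. Give $k$ weight 1 and $v$ weight 2. Let $\Lambda^{<N}(k,v)$ be the polynomial formed by the terms of $\Lambda$ of total weight below $N$. Define

$$R=\big[\Phi-\Lambda^{<N}(k,v^\infty)\big]_N,\qquad\Omega=\ln B+\Lambda^{<N}(k,v(k))+R(k).$$

By Lemma 3, the Laurent series of $R$ contains only terms $Mk^{j-|M|}$ with $j\ge N\ge|M|$. Thus $R$ is regular at $0$ and is $O((|k|+\lambda)^N)$ nearby. It follows that $\Omega$ is analytic in the upper half-plane.

By Eq. (16),

$$\Omega=\ln B+[\Phi]_N+O\Big(\lambda^{N+1}\sum_{j=1}^{N-1}|k|^{j-N-1}\Big),\qquad|k|\ge\lambda.\tag{22}$$

In particular, $\Omega\sim i(p_{\rm cl}+[\Pi]_N)/k$ at infinity. For $U=2\operatorname{Re}\Omega$, contour integration gives

$$\frac1{2\pi}\int U\,dk=p_{\rm cl}+[\Pi]_N.\tag{23}$$

**The region $|k|\ge r/2$.** As $k\to0$, the coefficient of $M$ in $\Phi$, $v^\infty/k^2$ and $X/k^2$ is $O(|k|^{-|M|})$. Each derivative costs one further factor $1/|k|$. For $|k|\le1$, these series are therefore expansions in $\lambda/|k|\le2r$.

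Put $\epsilon=(\lambda/|k|)^{N+1}$ for $|k|\le1$, and $\epsilon=\lambda^{N+1}/k^2$ otherwise. Equations (15), (16) and (22) give

$$U=-\ln\big(k^2-\nu+2\operatorname{Re}[v^\infty]_N\big)+2\operatorname{Re}[\Phi]_N+O(\epsilon),$$

$$k^2-\mu+U-KU=[X]_N+O\big((1+k^2)\epsilon\big).$$

The derivative of $\ln(1-e^{-X})$ with respect to $X$ is $O(k^{-2})$ at small $k$, and has Gaussian decay at large $k$. Property 2 of Lemma 3 therefore yields

$$e^U-e^{\mu-k^2+KU}=1+O\big(r^{N-1}/(1+k^2)\big).\tag{24}$$

**The region $|k|\le r/2$.** Truncate $\sigma,a_1,a_2$ at total weight $N$. The resulting polynomials define actual functions $\Lambda_*$, $D_*$ and $B_{\rm loc}$ that satisfy Eq. (18) exactly.

On the upper half-disc $|k|\le r$, the bound $|v|\le C\lambda^2$ gives

$$D_*=1+O(r^N),\qquad W\equiv\Omega-\ln B-\Lambda_*=O(r^N).$$

On the real axis, set

$$y=2\operatorname{Re}W\cdot\mathbf 1_{|k|<r},\qquad\hat U=U-y.$$

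The difference between $2\operatorname{Re}W$ and the Poisson extension of $y$ is harmonic on the half-disc. It is $O(r^N)$ there and vanishes on the diameter. By reflection, it is $O(cr^{N-1})$ at $k+ic$ for $|k|\le r/2$. In this region, therefore,

$$\hat U=\ln|B_{\rm loc}(k)|^2,\qquad K\hat U=\ln|B_{\rm loc}(k+ic)|^2+O(cr^{N-1}).$$

For $|k|\ge r/2$ we have $e^U=O(r^{-2})$. Replacing $U$ by $\hat U$ changes the error in Eq. (24) by at most $O(r^{N-2}/(1+k^2))$.

Equations (18) and (24) now show that $\hat U$ satisfies Lemma 1 with $\eta=Cr^{N-2}$ and $\delta=Ccr^{N-1}$. With Eq. (23),

$$p(\mu-\delta)-Cr^{N-2}\le p_{\rm cl}+[\Pi]_N\le p(\mu+\delta)+Cr^{N-2}.\tag{25}$$

**Removal of the shift.** Apply Eq. (25) with $\nu$ replaced by $\pm4\lambda^2$. Since $p_{\rm cl}=O(\lambda^4/c)$ and $c\le\lambda^3$, the pressure varies by $O(\lambda^4/c)$ on $|\mu|\le3\lambda^2$. Convexity then gives

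$$0\le\partial_\mu p\le C\lambda^2/c\qquad(|\mu|\le2\lambda^2).$$

The shifts by $\delta$ in Eq. (25) thus change $p$ by only $O(\lambda^2r^{N-1})$.

Finally, replace $N$ by $2N+4$, so that the error becomes $O(\lambda^{N+1})$. Discarding the terms of $\Pi$ above weight $N$ costs $O(\lambda^{N+1})$. Discarding those of $\sigma$ above weight $N-2$ shifts $\mu$ by $O(c\lambda^{N-1})$, which costs the same. This proves Eq. (5). ∎

## 6 Conclusions

We have replaced the separate approximations for regimes II and III by one expansion that also covers their crossover and has a proved remainder at every order. Its only non-perturbative input is the oscillator ground-state energy.

The expansion is asymptotic. We do not claim convergence, have not evaluated the constants $C_N$, and have not treated regimes I or IV–VI.

Equation (9) suggests an extension towards regime I. Put $\Delta=cn$, and let $f_1(\Delta)=-Z_0+\Delta^{1/2}+2Z_1\Delta+2Z_2\Delta^2+\cdots$ be the Bogoliubov correction to $f$. The second line of Eq. (9) agrees with the small-$\Delta$ expansion of

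$$\tau^{3/2}c\Big[\frac\Delta6-\frac1{16\Delta}-\frac14f_1'(\Delta)^2\Big].$$

For large $\Delta$, where $f_1\simeq-4\Delta^{3/2}/(3\pi)$, the same expression gives the known ground-state term $(1/6-1/\pi^2)\gamma^2$ [6]. This is a check on Eqs. (6) and (7). The validity of the expression for all $\Delta$ remains a conjecture.

## Appendix A: Properties of the classical solution

**Bound on $\mathcal E$.** The minimum of the potential in Eq. (4) gives $p_{\rm cl}\le\nu^2/4c$. The trial function $e^{-\lambda x}$ gives $p_{\rm cl}\ge-3\lambda/2$. Hence $\mathcal E=O(\lambda^4)$.

**Wronskian.** The function $\chi$ is smooth and positive, decays faster than any exponential, and has $\chi'(0)=p_{\rm cl}$. Integration by parts gives $B=i/k-p_{\rm cl}/k^2+O(k^{-3})$ for $\operatorname{Im}k\ge0$, locally uniformly in $\nu$.

By Eq. (13), $\operatorname{Im}(\bar\varphi\,c\varphi')$ is constant on the real axis. Its limit at infinity is $1/2$. This excludes real zeros of $B$ and proves Eq. (15).

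**Absence of complex zeros.** For $\nu\le0$, the factor multiplying $\chi$ in

$$(x\chi')'=(cx^2-\nu x+p_{\rm cl})\chi$$

changes sign once, from negative to positive. Since $x\chi'$ vanishes at both ends, $\chi'<0$. For $\operatorname{Im}k>0$, the integral in

$$-ikB=1+\int_0^\infty e^{ikx}\chi'\,dx$$

then has modulus below one, so $B\neq0$. As $\nu$ increases, zeros can neither cross the real axis nor arrive from infinity. Thus there are none for any $\nu$.

**Bounded real $k$.** By scaling, we may now set $\lambda=1$. The harmonic function $\ln|(k+2i)B|^2$ tends to zero at infinity. A negative minimum would lie on the real axis, with nonnegative upward derivative. At that point $\operatorname{Re}v\le2c/(k^2+4)\le1/2$. Equation (15) would give $|B|^{-2}\le k^2+2$, contradicting negativity. Therefore

$$0<2\operatorname{Re}z\le k^2+4.$$

The function $y=\operatorname{Im}z$ obeys $cy'=y^2+Q-(\operatorname{Re}z)^2$. On any bounded interval, the last two terms are uniformly bounded. A sufficiently large value of $|y|$ would force blow-up within unit distance, to the right if $y>0$ and to the left if $y<0$. This is impossible, so $v$ is uniformly bounded on bounded real intervals.

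**Large $k$.** Beyond a fixed $k_0$, we have $Q\ge k^4/8$, and $Q/k^4$ is uniformly analytic in $1/k$. The Liouville–Green error bounds [14, Ch. 10] then apply. The order-$J$ expansions of the solution with phase $\int\sqrt Q/c$, and of its derivative, have relative error $O(c^Jk^{-3J})$.

The behaviour of $\varphi$ at infinity identifies it with a multiple of this solution. Re-expanding in $1/k$ and using symmetry proves Eq. (16) on the real axis.

Choose a polynomial $\tilde v$ in $1/(k+i)$ that agrees with $[v^\infty]_N$ up to $O(k^{1-N})$. The function $(k+i)^{N-1}(v-\tilde v)$ is uniformly bounded on the real axis and grows at most polynomially above it. The Phragmén–Lindelöf principle extends the bound to the upper half-plane. This completes the proof of Lemma 2.

## Appendix B: Coefficients of the expansion

We work to first order in $c$ and $\mathcal E$ at small fixed $\nu$, and expand in $\nu$ afterwards. Superscripts $(0)$, $(c)$ and $(\mathcal E)$ label the three coefficients.

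**Zeroth order.** Here $2\operatorname{Re}\Phi^{(0)}=G(k^2-\nu)$. For $\nu=-\kappa^2<0$, the solution is

$$\Phi^{(0)}=\ln(\kappa-ik)+\int_0^\infty e^{ikx}\sum_{j\ge1}\frac{e^{j\nu-x^2/4j}}{2\sqrt\pi\,j^{3/2}}\,dx.$$

Expanding at large and small $k$, and continuing analytically in $\nu$, gives

$$\Pi^{(0)}=Z(\nu),\qquad\operatorname{Im}\Phi^{(0)}=2Z'(\nu)k-\tfrac43Z''(\nu)k^3+O(k^5).$$

Equation (19) at $k^2=\nu$ yields

$$\sigma^{(0)}=\frac{\operatorname{Im}\Phi^{(0)}(\sqrt\nu)}{\sqrt\nu}=2Z_1+\tfrac23Z_2\nu+O(\nu^2).$$

Put $H=\partial_k\Phi^{(0)}-i\sigma^{(0)}$. Then

$$\operatorname{Re}H=kG'(k^2-\nu),\qquad H(0)=i(2Z'-\sigma^{(0)}),\qquad H(\infty)=-i\sigma^{(0)}.$$

At $k^2=\nu$, Eq. (19) also gives $H=k(\frac12+ia_2/a_1)$.

**First order.** Now $v^\infty=(ick-\mathcal E)/(k^2-\nu)$. Property 2 of Lemma 3 becomes

$$2\operatorname{Re}\Phi^{(c)}=-2\operatorname{Im}H\Big(\frac1{k^2-\nu}-\frac{\operatorname{Re}H}{k}\Big),\qquad2\operatorname{Re}\Phi^{(\mathcal E)}=-\frac{2\operatorname{Re}H}{k(k^2-\nu)}.$$

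By Eq. (19), the poles are those of $(\frac12+ia_2/a_1)v^\infty$ at $k=\pm\sqrt\nu$. The decaying functions with these real parts and poles are

$$\Phi^{(c)}=\frac{iH}{k^2-\nu}-\frac{i[H^2-H(0)^2]}{2k},\qquad\Phi^{(\mathcal E)}=-\frac{H}{k(k^2-\nu)}-\frac{H(0)}{\nu k}.$$

Their behaviour at infinity gives

$$\Pi^{(c)}=2\sigma^{(0)}Z'-2Z'^2,\qquad\Pi^{(\mathcal E)}=(\sigma^{(0)}-2Z')/\nu.$$

Expansion in $\nu$ proves Eq. (7).

At $\nu=0$, we have $\operatorname{Re}H=k/2-k^3/12+\cdots$ and $\operatorname{Im}H=O(k^2)$. Hence

$$\operatorname{Im}\Phi^{(c)}=\frac1{2k}-\Big(\frac1{12}+\frac18\Big)k+O(k^3).$$

In Eq. (19), the logarithm contributes only $O(k^3)$ to this imaginary part. The other two terms give $1/(2k)+(\sigma^{(c)}-\frac18)k$. Therefore $\sigma^{(c)}=-1/12$, which proves Eq. (6).

**Ideal-gas side.** For $\nu=-\kappa^2$, put $n_0=1/(2\kappa)+Z'$. By Appendix C, the coefficient of $c$ in the pressure at fixed $\mu$ is

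$$-\frac1{2\kappa^2}+\Pi^{(c)}-\kappa\,\Pi^{(\mathcal E)}-2\sigma^{(0)}n_0=-2n_0^2.$$

Its Legendre transform contributes $2cn^2$ to $f$, as used in Sec. 4.3.

## Appendix C: Limits of the quartic oscillator

For $\nu c^{-2/3}\to\pm\infty$, the radial potential has a nondegenerate minimum, and the perturbation series for the lowest eigenvalue is asymptotic [15]. Its coefficients follow from

$$xy^2-(xy)'=cx^2-\nu x+p_{\rm cl},\qquad y=-\chi'/\chi.$$

For $\nu=-1$, polynomial solutions order by order give

$$y=1+\tfrac c2(1+x)-\tfrac{c^2}{16}(9+7x+2x^2)+\tfrac{c^3}{64}(89+71x+26x^2+4x^3)+\cdots.$$

Using $p_{\rm cl}=-y(0)$ and restoring $\nu=-\kappa^2$,

$$p_{\rm cl}=-\kappa-\frac c{2\kappa^2}+\frac{9c^2}{16\kappa^5}-\frac{89c^3}{64\kappa^8}+O(c^4\kappa^{-11}),$$

$$f_{\rm cl}=\frac1{4n}+2cn^2-2c^2n^5+20c^3n^8+O(c^4n^{11}).$$

For $c=1$, $\nu=2a^2$ and $x=t^2$, regularity at the minimum $t=a$ gives

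$$xy=t(t^2-a^2)+\frac{3t+a}{4(t+a)}+\frac{3t^3+9at^2+3a^2t+a^3}{32a^2t(t+a)^3}+\cdots.$$

Evaluating the differential equation at $t=a$ and restoring $c$,

$$p_{\rm cl}=\frac{\nu^2}{4c}-\sqrt{\frac\nu2}+\frac{3c}{8\nu}+\frac{21c^2}{256(\nu/2)^{5/2}}+O(c^3\nu^{-4}),$$

$$f_{\rm cl}=cn^2+\sqrt{cn}-\frac1{8n}-\frac{11}{256\,c^{1/2}n^{5/2}}+O(c^{-1}n^{-4}).$$

## References

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[3] T. C. Dorlas, J. T. Lewis and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989).

[4] M. L. Kerr, G. De Rosi and K. V. Kheruntsyan, *Analytic thermodynamic properties of the Lieb-Liniger gas*, arXiv:2404.06092.

[5] K. V. Kheruntsyan, D. M. Gangardt, P. D. Drummond and G. V. Shlyapnikov, Phys. Rev. Lett. **91**, 040403 (2003).

[6] Z. Ristivojevic, *The Lieb–Liniger model*, arXiv:2604.24784.

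[7] D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972).

[8] I. Bouchoule, M. Arzamasovs, K. V. Kheruntsyan and D. M. Gangardt, Phys. Rev. A **86**, 033626 (2012).

[9] A. Bastianello, M. Arzamasovs and D. M. Gangardt, Phys. Rev. B **101**, 245157 (2020).

[10] M. Lewin, P. T. Nam and N. Rougerie, J. Éc. polytech. Math. **2**, 65 (2015); J. Fröhlich, A. Knowles, B. Schlein and V. Sohinger, Commun. Math. Phys. **356**, 883 (2017).

[11] G. Del Vecchio Del Vecchio, A. Bastianello, A. De Luca and G. Mussardo, *Exact out-of-equilibrium steady states in the semiclassical limit of the interacting Bose gas*, arXiv:2002.01423.

[12] K. K. Kozlowski and J. Teschner, *TBA for the Toda chain*, arXiv:1006.2906.

[13] V. Buslaev and V. Grecchi, J. Phys. A **26**, 5541 (1993).

[14] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974).

[15] B. Simon, Ann. Phys. **58**, 76 (1970); Ann. Inst. H. Poincaré A **38**, 295 (1983).
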